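\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Singular Fano contact varieties are joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vv}{\mathfrak{v}}

\begin{document}

\begin{abstract}
We prove that every singular Fano contact variety is the join of two strata of its singular locus: it is covered by lines meeting both. There is no restriction on the dimension or on the type of the singularities. If the two strata are disjoint, the affine cone is a product up to a finite cover. If the variety has dimension $2n+1$ and its singular locus is smooth, with no component of dimension $n$ or $n+1$, we deduce a singular version of the LeBrun--Salamon conjecture: up to finite covers, the variety is the projectivized orbit closure of a sum of two orthogonal long root vectors.
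\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Following \'Smiech \cite{Smi}, a \emph{contact variety} is a complex variety $X$ of dimension $2n+1$ with rational singularities, a line bundle $L$, and an $L$-valued contact form on the smooth locus. It is \emph{Fano} if it is projective and $L$ is ample. Normalizations of projectivized nilpotent orbit closures are examples. \'Smiech classified the singular projective contact threefolds. Exactly one of them is Fano \cite[Thm~3.10]{Smi}: the projectivized nilpotent cone of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, which is the join of its two singular conics. His proof uses a crepant resolution, which need not exist in higher dimensions. He leaves open whether Fano contact varieties always come from nilpotent orbits.

The smooth case, known as the LeBrun--Salamon conjecture, is now settled: a Fano contact manifold is the adjoint variety $\p(O_{\min})$ of a simple Lie algebra, with its standard contact structure \cite{OAI,HLW,Fu}. In the singular case, Namikawa \cite{Nam} obtained nilpotent orbit closures when the section ring of $L$ is generated in degree one, and Kwon \cite{Kwo} studied lines on these examples. Odaka \cite{Oda}, building on \cite{NO,XZ}, constructed hyperk\"ahler cone metrics on all symplectic singularities.

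The proofs in the smooth case extend a certain tensor from conics to pairs of lines. This breaks down when the two lines meet at a singular point. Such degenerations are the subject of this note.

\subsection{Overview}
Our main result (Theorem~\ref{thm.join}) is that the shape of the Fano threefold persists in all dimensions. Every singular Fano contact variety has singular strata $Z_1,Z_2$, possibly equal, such that the lines joining them cover $X$. Moreover, these lines form a family of the largest dimension that the contact form allows.

We then recover $X$ from the two strata when they are disjoint, and when they are equal, smooth and of dimension at least $n+2$ (Theorem~\ref{thm.class}). This classifies, up to finite covers, the Fano contact varieties with smooth singular locus, outside two values of the dimension of that locus (Corollary~\ref{cor.class}). No section of $L$, automorphism or crepant resolution is assumed. We do not prove the full singular LeBrun--Salamon conjecture; Remark~\ref{rmk.open} says what is missing.

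Section~\ref{sec.basic} bounds the dimension of families of lines and conics, and shows that extremal families of conics degenerate only to extremal families of lines. Section~\ref{sec.twistor} derives the existence of twistor conics from Odaka's metric. Section~\ref{sec.main} proves the theorems. Lemma~\ref{lem.neck} and the first half of the proof of Proposition~\ref{prop.smooth} adapt the arguments of \cite{OAI,HLW,Fu}; see \cite{Fu} for their roots in work of Wi\'sniewski and Hwang. The dimension bound extends to singular varieties the isotropy of cones of lines, due to Kebekus \cite{Keb01}.

\subsection{Notation and conventions}
Throughout, $X$ is a Fano contact variety of dimension $2n+1\ge3$ and $N=n+1$. We put $R=\bigoplus_k H^0(X,L^k)$ and $Y=\Spec R$. This is a symplectic variety of dimension $2N$. Its form is $\omega=d\theta$, where $\theta$ has weight one and kills the Euler field \cite[Thm~2.5]{Smi}. We fix generators $F_i$ of $R$, of degrees $d_i$, and put $|y|=\max|F_i(y)|^{1/d_i}$.

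The variety $Y$ has finitely many symplectic leaves \cite{Kal}. A \emph{stratum} is the closure $A$ of a leaf other than $\{0\}$, or its image $\p A\subset X$. It is \emph{proper} if $A\neq Y$, that is, if it lies in the singular locus. Normalizations of strata of $X$ are contact varieties \cite[Thm~2.6]{Smi}. By \cite{Keb13}, $\theta$ pulls back functorially along every morphism from a smooth variety to $Y$. On a leaf, the differential of this pull-back is the symplectic form of the leaf \cite{Kal}.

The group $\pi_1(Y_{sm})$ is finite \cite{Bra}. We denote by $Y^u\to Y$ the corresponding universal quasi-\'etale cover. For a stratum $A$ we define $A^u$ using its normalization.

We fix a functorial resolution $X^r\to X$ on which the preimage of every proper stratum is a simple normal crossing divisor. Local contact vector fields lift to $X^r$, and they span the tangent spaces of the leaves. We use the standard properties of free rational curves on $X^r$ \cite[II.3, II.7]{Kol}.

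\section{Lines, conics and their basic properties}\label{sec.basic}
Let $\M_d$ be the affine variety of morphisms $f\colon\C^2\to Y$ with $f(\lambda u,\lambda v)=\lambda^df(u,v)$. Its coordinates are the coefficients of the polynomials $F_i\circ f$. We call the points of $\M_1$ \emph{lines} and those of $\M_2$ \emph{conics}, and we write
\[
x=f(1,0),\quad y=f(0,1),\quad p=\partial_vf(1,0),\quad p'=\partial_uf(0,1).
\]
The points $x,y$ are the \emph{ends} of $f$.

\begin{lem}\label{lem.finite}
Evaluation at $d+1$ pairwise non-proportional points is a finite morphism $\M_d\to Y^{d+1}$. In particular, a set of lines with bounded ends is bounded. A line that vanishes at a nonzero point is a linear form times a point of $Y$.
\end{lem}
\begin{proof}
As $L$ is an ample line bundle, a nonzero $f$ amounts to a morphism $h\colon\p^1\to X$ and a nonzero map $h^*L\to\OO(d)$. So $f$ has at most $d$ zeros on $\p^1$, and it has $d$ zeros only if $h$ is constant. Thus the evaluation is a morphism of cones with trivial zero fibre, hence finite.
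\end{proof}

\begin{lem}\label{lem.forms}
Let $T\to\M_d$ be a morphism from a smooth variety, and let $f\colon T\times\C^2\to Y$ be the induced map.
\begin{enumerate}
\item If $d=1$, then $f^*\theta=u\,x^*\theta+v\,y^*\theta$. If the points $f(1,t)$ lie in one leaf for all small $t$, then $\theta(p)=0$ and $y^*\theta=\omega(p,dx)$.
\item If $d=2$, then $f^*\theta=u^2x^*\theta+uv\,\alpha+v^2y^*\theta+\kappa\,(u\,dv-v\,du)$ for a form $\alpha$ and a function $\kappa$ on $T$. Where $x,y\in Y_{sm}$ we have $\kappa=\theta(p)$ and $2\,d\kappa=\omega(p',dy)-\omega(p,dx)$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $f^*\theta$ is regular, has weight $d$ in $(u,v)$, and kills $u\partial_u+v\partial_v$. This forces the two expansions. Now apply $d$ and contract with $\partial_v$ at $(1,0)$. For lines this gives $\omega(p,dx)=y^*\theta$. For conics it gives $\omega(p,dx)=\alpha-d\kappa$, and similarly $\omega(p',dy)=\alpha+d\kappa$.
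\end{proof}

\subsection{Lagrangian families}
A \emph{family} is an irreducible closed subset $\N\subset\M_d$, with $d\in\{1,2\}$, stable under rescaling $u$ and $v$ separately. Its \emph{type} is the pair $(A,B)$ of closures of $x(\N)$ and $y(\N)$.

\begin{defn}
A family of type $(A,B)$ is \emph{Lagrangian} if $A$ and $B$ are strata and $\dim\N=Nd+\frac12(\dim A+\dim B)$. A \emph{joining family} is a Lagrangian family of lines for which $A$ and $B$ are both proper.
\end{defn}

\begin{prop}\label{prop.bound}
Every family of type $(A,B)$ satisfies
\begin{equation}\label{eq.bound}
\dim\N\le Nd+\tfrac12(\dim A+\dim B).
\end{equation}
Suppose that $d=1$, that equality holds, that $A$ is a stratum and that $B\ne\{0\}$. Then $m=f(1,1)\colon\N\to Y$ is dominant and $\N$ is Lagrangian.
\end{prop}
\begin{proof}
Let $V$ be the tangent space of $\N$ at a general point, and put $m_j=f(1,j)$ for $1\le j\le d$. By Lemma~\ref{lem.forms} and Lagrange interpolation there is a relation
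\begin{equation}\label{eq.rel}
c\,x^*\omega+c'\,y^*\omega=\textstyle\sum_j c_j\,m_j^*\omega
\end{equation}
with nonzero coefficients. Let $S$ be the sum of the tangent spaces to the leaves at the points $m_j$, with the symplectic form $\sum c_j\omega$. By Lemma~\ref{lem.finite}, the spaces $V_x=\ker dx$ and $V_y=\ker dy$ both inject into $S$. By \eqref{eq.rel} their images are orthogonal. So $\dim V_x+\dim V_y\le\dim S\le2Nd$, which is \eqref{eq.bound}.

Under the further assumptions, $S=T_mY$ has dimension $2N$ and $dm(V_y)=dm(V_x)^\perp$. A vector orthogonal to $dm(V)$ is therefore of the form $dm(w)$ with $dy(w)=0$. By \eqref{eq.rel}, $dx(w)$ is orthogonal to the symplectic space $T_xA$, so it vanishes. Then $w=0$ by Lemma~\ref{lem.finite}. Hence $m$ is dominant.

Let $\Sigma$ be the smallest stratum containing $B$. A general member of $\N$ lifts to a free curve $h$ on $X^r$. Its two marked points lie on components $D_1,D_2$ of the preimages of $\p A,\p\Sigma$. Each $D_i$ is a divisor or all of $X^r$. By freeness, the space of pairs $(h',c_2)$, with $h'$ near $h$ and $h'(c_2)\in D_2$, is smooth over $D_2$. The map $D_2\to\p\Sigma$ is smooth over the open leaf, because contact vector fields lift. Adding a point $c_1$ with $h'(c_1)\in D_1$ gives a finite flat cover or a $\p^1$-bundle. The resulting space is thus flat over the open leaf of $\p\Sigma$. So $\N$ lies in a family with ends in $A$ and $\Sigma$, of dimension at least $\dim\N+\dim\Sigma-\dim B$. By \eqref{eq.bound}, $B=\Sigma$.
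\end{proof}

\begin{lem}\label{lem.oneend}
There are finitely many Lagrangian families of lines of type $(Y,W)$. Each such family $I$ is stable under the $\mathbb G_a$-action $f\mapsto f(u,v+tu)$. If a general $f\in I$ has $f(1,t)\in Y_{sing}$ for some $t\in\C$, then there is a Lagrangian family of lines of type $(A,W)$ with $A$ proper.
\end{lem}
\begin{proof}
By \eqref{eq.bound}, $I$ is a component of $\{f\in\M_1: y\in W\}$. This gives the first two claims. In the last one, $\{f\in I:x\in Y_{sing}\}$ has a component of dimension $\dim I-1$. By \eqref{eq.bound} its type is $(A,W)$ with $\dim A=2N-2$. So $A$ is a component of $Y_{sing}$ and equality holds.
\end{proof}

\subsection{Degenerations of conics}
Give the coefficient of $u^iv^j$ the weight $\min(i,j)$, and denote the corresponding action on coefficient vectors by $t*f$. The coefficients of weight zero are the coordinates of $(x,y)$. With $a=u^2$, $b=v^2$ and $c=uv/t$, the vector $t*f$ describes the conic $f$ as a map from the cone $\{ab=t^2c^2\}$. A limit of such vectors as $t\to0$ is thus a pair of lines $f_1(a,c)$, $f_2(b,c)$ with a common end $z=f_1(0,1)=f_2(0,1)$, the \emph{node}. By Lemma~\ref{lem.finite}, $z=0$ exactly when all coefficients of positive weight vanish.

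For a family $\N$ of conics, let $\N^+$ be the closure of $\{(t,t*f):t\ne0,\ f\in\N\}$. Give $t$ weight one and let $\overline\N$ be the normalization of $\Proj\C[\N^+]$. It is projective over $Y\times Y$, and the normalization of $\N$ is the complement of the relatively ample divisor $t=0$. The components of this divisor come from the components $\mathcal D$ of $\N^+\cap\{t=0\}$ on which $z\not\equiv0$. We call these \emph{boundary components}. They have dimension $\dim\N$. By Lemma~\ref{lem.forms}, $\kappa$ is regular on $\overline\N$ away from the boundary.

\begin{lem}\label{lem.boundary}
Let $\N$ be a Lagrangian family of conics of type $(A,B)$, and let $\mathcal D$ be a boundary component. Then the lines $f_1$ and $f_2$ range over dense subsets of Lagrangian families of types $(A,W)$ and $(B,W)$, where $W=\overline{z(\mathcal D)}$.
\end{lem}
\begin{proof}
Let these families be $I_1,I_2$, of types $(A',W)$ and $(B',W)$. Then
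\[
\dim\N=\dim\mathcal D\le\dim I_1+\dim I_2-\dim W\le 2N+\tfrac12(\dim A'+\dim B').
\]
As $A'\subset A$ and $B'\subset B$, equality holds throughout. Apply Proposition~\ref{prop.bound}.
\end{proof}

\begin{lem}\label{lem.neck}
If $t\to0$ and $t*f$ tends to a pair $(f_1,f_2)$ with node $z\in Y_{sm}$, then $\kappa(f)/t\to\omega_z(\partial_af_1,\partial_bf_2)$.
\end{lem}
\begin{proof}
Put $c=1$. The vector $t*f$ defines a polynomial map from the $(a,b)$-plane to the affine space containing $Y$, which restricts to the conic on $ab=t^2$. Extend $\theta$ holomorphically to a neighbourhood of $z$ in that affine space. Its pull-back is $P\,da+Q\,db$, where $P,Q$ converge on a fixed bidisc. On $ab=t^2$, the coefficient of $da/a$ in its Laurent expansion is $t^2(\partial_bP-\partial_aQ)(0,0)+O(t^4)$. On the same curve, $\kappa(u\,dv-v\,du)=-\kappa t\,da/a$. Comparing the two proves the claim.
\end{proof}

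\begin{prop}\label{prop.max}
If there is a Lagrangian family of conics of type $(A,B)$ with $A$ proper and $\kappa\not\equiv0$, then there is a joining family.
\end{prop}
\begin{proof}
Suppose not, and call the family $\N$. By Lemma~\ref{lem.boundary}, every boundary component has $W=Y$. By Lemma~\ref{lem.neck}, $\kappa$ is then regular on $\overline\N$ and vanishes on the boundary. Since $A$ is proper, $\dim\N>\dim A+\dim B$. So every component of a fibre of $\overline\N\to Y\times Y$ is projective of positive dimension, and it meets the boundary. Hence $\kappa\equiv0$, a contradiction.
\end{proof}

\begin{cor}\label{cor.orth}
Let $I_1,I_2$ be Lagrangian families of lines of types $(Y,W_1)$ and $(Y,W_2)$, with $W_1$ proper. If there is no joining family, then $\omega(p_1,p_2)=0$ for all $f_1\in I_1$ and $f_2\in I_2$ with the same general end $x$. Here $p_i=\partial_vf_i(1,0)$.
\end{cor}
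\begin{proof}
Suppose $\omega(p_1,p_2)\ne0$. We may take each $f_i$ general in $I_i$, so that it lifts to a free curve $\ell_i$ on $X^r$. Put $\epsilon_i=1$ if $W_i$ is proper and $\epsilon_i=0$ otherwise. On $X^r$, requiring a given point of the source to map to $\p W_i$ is a condition of codimension $\epsilon_i$. Comparing dimensions gives $-K_{X^r}\cdot\ell_i\ge\frac12\dim W_i+\epsilon_i$.

The curve $\ell_1\cup\ell_2$ deforms to free rational curves, and these still meet the preimages of the $\p W_i$ near the two far ends. So we obtain conics with ends in $W_1$ and $W_2$ that tend to the given pair with node $x$. They move in a family of dimension at least
\[
2N-K_{X^r}\cdot(\ell_1+\ell_2)-\epsilon_1-\epsilon_2\ge2N+\tfrac12(\dim W_1+\dim W_2).
\]
This family is Lagrangian by \eqref{eq.bound}, and $\kappa\not\equiv0$ on it by Lemma~\ref{lem.neck}. This contradicts Proposition~\ref{prop.max}.
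\end{proof}

\section{Twistor conics}\label{sec.twistor}

\begin{prop}\label{prop.twistor}
There is a Lagrangian family $\M$ of conics of type $(Y,Y)$, stable under $\mathrm{GL}_2$, such that:
\begin{enumerate}
\item the maps $(x,y)\colon\M\to Y\times Y$ and $(x,p)\colon\M\dashrightarrow TY_{sm}$ are dominant;
\item a general member maps $\C^2\setminus0$ into $Y_{sm}$;
\item a general member meets any given prime divisor of $X$, at some point transversally and outside any given subset of codimension two.
\end{enumerate}
\end{prop}

The conics will be orbits of the quaternionic dilations of a hyperk\"ahler cone. These dilations are integrated in \cite[Thm~6.16]{NO} under additional hypotheses, so we prove what we need directly. The integration by parts below is modelled on \cite[\S2]{Oda}.

We first recall the input. By \cite[Cor.~1.3]{Oda}, the germ $(Y,0)$ is the vertex of a K-polystable cone with a Reeb vector $\xi$ and a symplectic form $\sigma$ of $\xi$-weight $2$. Maximal tori in the pro-algebraic automorphism group of the completed local ring are conjugate. So we may assume that $\xi$ and our grading $\zeta$ generate a torus $T$. Both gradings are positive, so the cone is $Y$ itself.

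Put $U=Y_{sm}$ and $\Psi=\log\sum|G_i|^2$, where the $G_i$ are $T$-homogeneous generators of the ideal of $Y_{sing}$. There is a Ricci-flat K\"ahler cone metric $g$ on $U$, with Reeb vector $\xi$ and radius $r$, having the following properties.
\begin{itemize}
\item[(O1)] It is invariant under the maximal compact subgroup of $T$. The function $r^2$ extends to a locally bounded plurisubharmonic function on $Y$, and $r$ is comparable to a continuous proper radius function \cite[\S2.1]{Oda}.
\item[(O2)] Reflexive $2$-forms of $\xi$-weight $2$ are parallel \cite[Thm~1.1]{Oda}.
\item[(O3)] The metric degenerates at most polynomially: for $F\in R$ we have $|dF|_g\le Ce^{-C\Psi}$ on each annulus $r_1\le r\le r_2$ \cite[\S2.3]{Oda}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop.twistor}]
\emph{Step 1: quaternionic dilations.} Reflexive $2$-forms on $Y$ have positive $\zeta$-weights, because they pull back to the total space of $L^{-1}$ over the rationally connected manifold $X^r$. The volume form $\sigma^N$ has $\zeta$-weight $N$. So the component $\sigma_1$ of $\sigma$ of $\zeta$-weight one is nondegenerate, and it is parallel by (O2). The polar decomposition of $\operatorname{Re}\sigma_1$ gives a hyperk\"ahler structure $(I,J,K)$. It is preserved by the isometries generated by $\eta=2\zeta-\xi$.

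Let $E=r\partial_r$, so that $\nabla E=\mathrm{id}$. The fields $E,IE,JE,KE$ generate a local action $\Phi_q(x)=\exp_x((q-1)E)$ of $\HH^*$ by homotheties. The map $\Phi_q$ is holomorphic from $q^{-1}Iq$ to $I$. The local orbits are flat totally geodesic complex surfaces, with flat holomorphic coordinates $f_x(u,v)=\Phi_{u+vj}(x)$ near $(1,0)$. Their Laplacian $\Delta'$ satisfies
\[
r^2\Delta'=E^2+2E+\square,\qquad \square=(IE)^2+(JE)^2+(KE)^2 .
\]
The three fields in $\square$ are Killing and preserve $r$.

\emph{Step 2: the maps $f_x$ are polynomial.} Let $F\in R$ have $\xi$-weight $k$, and let $l>k$ be an integer. Let $w$ be $r^{2(l-k)}$ times the squared norm of the $l$-th derivative of $F$ along the orbits. This derivative is holomorphic on the orbits and homogeneous of degree $k-l$. Hence $\square\log w\ge4(l-k)$ where $w\neq0$, and $\varphi=\log(1+w)$ satisfies
\begin{equation}\label{eq.sub}
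\square\varphi\ge 4(l-k)\,w/(1+w).
\end{equation}
We work on the annulus $1\le r\le2$. By (O3), geodesics from $x$ of length at most a constant times a fixed power of $e^{\Psi(x)}$ stay in $U$. Cauchy's estimates then give $\varphi\le C(1+|\Psi|)$.

Take a smooth function $\chi\ge0$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Take also a smooth convex function $\gamma$, constant near $-\infty$ and equal to the identity on $[-\frac12,\infty)$, with $\gamma',\gamma''>0$ on $[-2,-1]$. Put $\chi_s=\chi(\Psi/s)$ and $\Psi_s=s\gamma(\Psi/s)$. The functions $E\Psi$ and $E^2\Psi$ are bounded, and $0\le\Delta'\Psi\le\Delta\Psi$ because $\Psi$ is plurisubharmonic. Therefore
\begin{equation}\label{eq.cut}
\int\chi_s\,\square\varphi=\int\varphi\,\square\chi_s\le C\int_{\Psi\le-s}(1+\Delta\Psi_s).
\end{equation}

Pass to a log resolution of the ideal $(G_i)$. As $s\to\infty$, the functions $\Psi_s$ decrease to $\Psi$. So, up to a constant, the measures $\Delta\Psi_s\,dV$ converge weakly to $dd^c\Psi\wedge(dd^cr^2)^{2N-1}$ \cite[Ch.~III, \S\S3--4]{Dem}. This measure has no mass on the exceptional locus. Indeed, $dd^c\Psi$ is a smooth form plus an exceptional divisor. The smooth part gives no such mass because $r^2$ is bounded. The divisor gives none because on it $r^2$ is pulled back from a variety of dimension at most $2N-2$.

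Thus the right side of \eqref{eq.cut} tends to zero, and \eqref{eq.sub} gives $w=0$. So every $\xi$-weight $k$ is an integer, and $F\circ f_x$ is a homogeneous polynomial of degree $k$.

\emph{Step 3: the two gradings agree.} We can now define real analytic maps $\Phi_q\colon U\to Y$ for all $q\in\HH^*$. By analytic continuation in $q$, the map $\Phi_q$ is holomorphic for $q^{-1}Iq$ and commutes with the isometries generated by $\eta$. Likewise $\Phi_q\Phi_{q'}=\Phi_{qq'}$ locally on $U$, for $q'$ near $1$. So for $F\ne0$, the set of $q$ with $F\circ\Phi_q\equiv0$ is open and closed, hence empty.

If $F\neq0$ has $(\xi,\eta)$-weight $(k,k')$, then $\overline{F\circ\Phi_j}$ is a nonzero holomorphic function of weight $(k,-k')$. So the extreme values of $k'/k$ are $\pm a$ for some $a\ge0$. The $\zeta$-weights $(k+k')/2$ are positive, so $a<1$. There is a nonzero point of $Y$ at which all homogeneous functions with $k'<ak$ vanish. On its orbit $\xi=\frac2{1+a}\zeta$. Since $\zeta$ acts freely and $\xi$ is integral, $\frac2{1+a}$ is an integer. Hence $a=0$ and $\xi=2\zeta$, so that $f_x\in\M_2$.

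\emph{Step 4: the family.} Let $\M$ be the Zariski closure of $\{f_x:x\in U\}$. It is irreducible, as $U$ is connected and $x\mapsto f_x$ is real analytic. The holomorphic symplectic form of $(I,J,K)$ identifies the vector field $x\mapsto p(f_x)$ with a nonzero multiple of $\partial r^2$. Since $r^2$ is strictly plurisubharmonic, the graph of this field is a maximal totally real submanifold of $TU$. Complexifying, we get a local holomorphic section of $(x,p)\colon\M\dashrightarrow TU$ through every $f_x$.

So $\dim\M\ge4N$. By \eqref{eq.bound}, $\M$ is a Lagrangian component of $\M_2$, hence stable under $\mathrm{GL}_2$. The local sections show that $f\mapsto(f(1,0),f(1,t))$ is dominant for small $t\ne0$, which gives (1). They also give a member transversal to a given divisor at any of its smooth points in $U$. This persists under deformation and gives (3).

Finally, let $|q|=1$. Analytic continuation along the connected set $f_x^{-1}(U)$ gives $r^2\circ\Phi_q=r^2$ on the dense open set $\Phi_q^{-1}(U)$. Both sides are plurisubharmonic for $q^{-1}Iq$, so they agree on $U$. The right side is strictly plurisubharmonic, so $\Phi_q$ has discrete fibres. Thus $\Phi_q^{-1}(Y_{sing})$ has real codimension at least four. It depends only on $[u:v]\in\p^1$, where $q=u+vj$. So almost every $x$ lies in none of these sets, which proves (2).
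\end{proof}

We will use twistor conics to detect unramified covers.

\begin{lem}\label{lem.split}
Let $\nu\colon\widetilde Y\to Y$ be a finite $\C^*$-equivariant cover with $\widetilde Y$ normal. Let $\beta$ be a regular section of $\nu^*S^k\Omega^1_{Y_{sm}}$ of weight $k$, whose contraction with the Euler field is zero. If $\beta$ separates the points of a general fibre, then $\nu$ is quasi-\'etale.
\end{lem}
\begin{proof}
On a general $f\in\M$, the multivalued form $f^*\beta$ equals $c\,(u\,dv-v\,du)^k$, where $c$ is a bounded algebraic function on $\p^1$. So every branch of $c$ is constant. Since $(x,p)$ is general in $TY_{sm}$, distinct sheets give distinct constants. Hence the cover has trivial monodromy along $f$. By Proposition~\ref{prop.twistor}(3) it has no branch divisor.
\end{proof}

\section{Singular Fano contact varieties}\label{sec.main}
We can now state our results.

\begin{thm}\label{thm.join}
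Every singular Fano contact variety $X$ of dimension $2n+1$ has a joining family. In particular, there are strata $Z_1,Z_2\subset X_{sing}$ and an integer $e\ge0$ with
\[
\dim Z_1+\dim Z_2=2n+2e,
\]
such that a general point of $X$ lies on an $e$-dimensional family of rational curves of $L$-degree one, each joining a point of $Z_1$ to a different point of $Z_2$.
\end{thm}

For orthogonal long roots $\alpha,\beta$ of a semisimple Lie algebra, let $O_{\alpha\beta}$ be the nilpotent orbit of $e_\alpha+e_\beta$. Let $Y_{\alpha\beta}$ be the spectrum of the ring of regular functions on its universal cover.

\begin{thm}\label{thm.class}
Suppose that $X$ has a joining family of type $(A_1,A_2)$, and put $Z_i=\p A_i$.
\begin{enumerate}
\item If $Z_1\cap Z_2=\emptyset$, then $e=0$ and $Y^u\simeq A_1^u\times A_2^u$.
\item If $Z_1=Z_2$ is smooth of dimension at least $n+2$, then it is the adjoint variety of a simple Lie algebra $\g$, and $Y^u\simeq Y_{\alpha\beta}$ for two orthogonal long roots of $\g$.
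\end{enumerate}
These isomorphisms respect the gradings and the symplectic forms.
\end{thm}

\begin{cor}\label{cor.class}
Let $X$ be a Fano contact variety of dimension $2n+1$ whose reduced singular locus is nonempty and smooth. Then at least one of the following holds:
\begin{enumerate}
\item $X$ is a finite quotient of $\p Y_{\alpha\beta}$, where $\alpha,\beta$ are orthogonal long roots of one simple Lie algebra, or long roots of two different simple factors;
\item $X$ is the join of a component of $X_{sing}$ with itself, and this component has dimension $n$ or $n+1$.
\end{enumerate}
\end{cor}

\begin{rmk}
With two simple factors, $\p\overline{O}_{\alpha\beta}$ is the join of two adjoint varieties; for $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ it is \'Smiech's threefold. In a simple algebra, $O_{\alpha\beta}$ has type $[2^2,1,\dots,1]$ in $\mathfrak{sl}$ and $\mathfrak{sp}$, type $[2^4,1,\dots,1]$ or $[3,1,\dots,1]$ in $\mathfrak{so}$, type $\tilde A_1$ in $F_4$, and type $2A_1$ in $E_6,E_7,E_8$. For $E_8$, for instance, $\dim X=91$, $\dim X_{sing}=57$ and $e=12$.
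\end{rmk}

\subsection{Existence of a joining family}
We first find lines with one singular end, and then lines with two.

\begin{prop}\label{prop.smooth}
If $X$ is singular, there is a Lagrangian family of lines of type $(Y,W)$ with $W$ proper, or there is a joining family.
\end{prop}
\begin{proof}
Assume that neither exists. By Lemmas~\ref{lem.boundary} and~\ref{lem.oneend}, a general point of any boundary component of $\M$ is a pair of free lines $\ell_1,\ell_2\subset X_{sm}$. Near such a point $\kappa=O(t)$ by Lemma~\ref{lem.neck}, and $p=O(1/t)$ by the choice of weights. So $\kappa$ and $\kappa\,dF(p)$, for $F\in R$, are regular on $\overline\M$, hence integral over $R\otimes R$.

Fix a general $y$. Then $s=\kappa^2$ is a multivalued algebraic function of $x$, homogeneous of degree one. By Lemma~\ref{lem.forms} its Hamiltonian vector field is $\kappa p$, up to sign. So $s$ and $ds$ are locally bounded on $Y_{sm}$. On a general line of either boundary family, the partial derivatives of $s$ are bounded algebraic functions on $\p^1$, so all branches of $s$ are linear. Every prime divisor of $X$ has positive degree on a general twistor conic, hence on $\ell_1$ or $\ell_2$. Therefore $s$ has no branch divisor. If $\M$ has no boundary, then $p$ itself is integral, and the same argument applies to $\kappa$ on a general conic.

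So the branches of $s$ belong to the finite-dimensional Lie algebra $\g$ of functions of degree one on $Y^u$. As $y$ varies, the vectors $\kappa p$ span $T_xY$. Hence $\g$ acts on $Y^u$ with an open orbit. The flow of $\kappa p$ is $\phi_t(x)=f(1,\kappa t)$, so $t^{-2}\phi_t(x)\to s(x)y$ as $t\to+\infty$. It follows that
\[
\ad(s)^2F=2F(y')\,s\qquad\text{for all }F\in\g,
\]
where $y'\in Y^u$ is a suitable preimage of $y$.

The point $y'$ lies in the open orbit, so the functional $F\mapsto F(y')$ is nonzero. By Morozov's lemma, $s$ belongs to an $\mathfrak{sl}_2$-triple, hence to a Levi subalgebra. The displayed formula shows that the functional kills the radical. It also shows that $s$ is a minimal nilpotent element of a simple factor, and that the functional is proportional to its Killing dual. The open orbit is thus a finite cover of $O_{\min}$. As $\p(O_{\min})$ is compact, this orbit is all of $Y^u\setminus0$. So $Y^u$ is $\overline O_{\min}$ or $\C^{2N}$, and $\g$ is simple.

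Since $X$ is singular, some deck transformation $\gamma$ of order $l>1$ fixes a point of $Y^u\setminus0$. Let $A\subset Y$ be the closure of the image of the fixed component through this point. Hamiltonian vector fields are tangent to $A$, so it is a proper stratum. The Jacobson--Morozov theorem for $\g^\gamma$ gives an $\mathrm{SL}_2$-orbit $h\colon\C^2\setminus0\to Y^u$ in that component. This is a standard twistor conic: $h^*\theta\ne0$, and $h^*TY^u$ descends to $V\otimes\OO_{\p^1}(1)$. Here $V$ is a $\gamma$-module with $\dim V=2N$ and $\dim V^\gamma=\dim A$.

Put $\epsilon=e^{2\pi i/l}$. Deform $h(u^l,v^l)$ among homogeneous maps $\tilde f$ satisfying $\tilde f(u,\epsilon v)=\gamma\tilde f(u,v)$. These deformations are unobstructed. Their tangent space is the sum, over $0\le j\le l$, of $u^{l-j}v^j$ times the $\epsilon^j$-eigenspace of $V$. It has dimension $2N+\dim A$. The image of $\tilde f$ in $Y$ is $f(u^l,v^l)$, for a conic $f$ with both ends in $A$ and $\kappa\ne0$. By \eqref{eq.bound}, these conics are dense in a Lagrangian family of type $(A,A)$. This contradicts Proposition~\ref{prop.max}.
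\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.join}]
Suppose that there is no joining family. Let $I_1,\dots,I_k$ be all the Lagrangian families of lines of types $(Y,W_j)$ with $W_j$ proper. By Proposition~\ref{prop.smooth}, $k\ge1$. For general $x$, the cone
\[
\Lambda_j(x)=\{f(0,1): f\in I_j,\ f(1,0)=x\}
\]
has pure dimension $\frac12\dim W_j$, and all its components meet the open leaf of $W_j$. The reduced cycles $\p\Lambda_j(x)$ define a dominant rational map $\pi\colon X\dashrightarrow B$ to a closed subvariety of a product of Chow varieties. It is not constant, because the cones $\Lambda_j(x)$ sweep out $W_j$. We use the following remark twice: a constructible set on which $\theta$ vanishes contains only finitely many of these cones, since their components are Lagrangian in $W_j$.

\emph{Step 1: $\pi$ contracts a general line of every Lagrangian family of type $(Y,W)$, including $W=Y$.} Let $x$ move along such a line, and consider the members of $I_j$ through $x$. By Corollary~\ref{cor.orth} and Lemma~\ref{lem.forms}(1), they satisfy $y^*\theta=\omega(p,dx)=0$. So $\Lambda_j(x)$ is constant along the line.

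\emph{Step 2: general fibres of $\pi$ meet the indeterminacy locus in codimension at least two.} Let $X^\circ$ be the domain of $\pi$ and let $G\subset X\times B$ be its graph. Suppose that a prime divisor $H\subset G$ lies over $X\setminus X^\circ$ and dominates $B$. Let $\Gamma\subset Y$ be the cone over its image in $X$.

Let $J_j\subset I_j\times B$ be the closure of the graph of $f\mapsto\pi(x)$. It is $\mathbb G_a$-stable by Step~1, and it maps to $G$ where $x\ne0$. By Lemma~\ref{lem.oneend}, a general orbit maps into $X_{sm}$. By freeness it then maps into $X^\circ$, so it misses the preimage of $H$. The components of this preimage that dominate $H$ are divisors in $J_j$. As general orbits miss them, they are $\mathbb G_a$-stable. So for general $([x],b)\in H$, all lines in the fibre of $J_j$ lie in $\Gamma$. Their ends $y$ fill the cone $\Lambda_j(b)$ represented by $b$: this holds at general points of $G_b$, and it is a closed condition by Lemma~\ref{lem.finite}.

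Now fix a general $x\in\Gamma$. Near $x$, the lines through $x$ contained in $\Gamma$ stay in the leaf of $x$. By Lemma~\ref{lem.forms}(1), $\theta$ vanishes on the set of their ends $y$. This set contains $\Lambda_j(b)$ for all $j$ and all general $b$ in the fibre of $H$ over $[x]$. So that fibre is finite. This is impossible, because $X\setminus X^\circ$ has codimension at least two.

\emph{Step 3: the boundary of $\M$ lies over a proper subset of $B\times B$.} Let $\Delta\subset B\times B$ be the closed set of pairs such that $b=b'$ or $\p\Lambda_i(b)\cap\p\Lambda_j(b')\ne\emptyset$ for some $i,j$. By Lemma~\ref{lem.boundary} and Step~1, every boundary point of $\overline\M$ over $X^\circ\times X^\circ$ maps into $\Delta$.

Suppose that $\Delta=B\times B$. Then the variety of pairs of lines with a common end $z\ne0$ has a component on which the other ends $(x_1,x_2)$ dominate $Y\times Y$. On it, $\omega(p_1,dx_1)=z^*\theta=\omega(p_2,dx_2)$, so $p_1\equiv0$. The component is $\mathbb G_a$-stable, so $f_1(1,t)$ is constant and $z=0$, a contradiction. Hence $\Delta\neq B\times B$.

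\emph{Step 4: conclusion.} Take a general conic in $\M$, with ends $x_0,y_0$, and put $b=\pi(x_0)$. By Step~2 there is a complete curve $C\subset X^\circ$ through $[x_0]$ with $\pi(C)=b$. Let $\widehat C\subset Y\setminus0$ be the punctured cone over $C$. By Step~3, the map $\M\to Y\times Y$ is finite over $\widehat C\times\{y_0\}$.

For a local function $\psi$ on $B$ at $b$, the derivative $d(\psi\circ\pi)(p)$ is regular on this finite cover of $\widehat C$. It is homogeneous of degree $-\frac12$ in $x$. Since $L$ has positive degree on $C$, it vanishes. So $d\pi(p)=0$ for a general conic. By Proposition~\ref{prop.twistor}(1), $\pi$ is then constant, a contradiction.

Thus a joining family $I$ exists, say of type $(A_1,A_2)$. By Proposition~\ref{prop.bound}, $m\colon I\to Y$ is dominant. Its general fibres have dimension $e=\frac12(\dim A_1+\dim A_2)-N$, which is the stated formula. If the two ends were always proportional, we would have $A_1=A_2$ and $\dim I\le\dim A_1+1$. This is excluded by $N\ge2$.
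\end{proof}

\subsection{Recovering the variety from the two strata}
Let $I$ be a joining family of type $(A_1,A_2)$. We now write $z_1,z_2$ for the ends of $f\in I$, and $m=f(1,1)$. By Lemma~\ref{lem.forms},
\begin{equation}\label{eq.add}
m^*\theta=z_1^*\theta+z_2^*\theta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.class}(1)]
If $m=0$, then $f=(u-v)z$ with $z\in A_1\cap A_2=\{0\}$. So $m\colon I\to Y$ is finite and $e=0$. The normalization $\widetilde Y$ of $I$ is therefore a finite cover of both $Y$ and $A_1\times A_2$.

The form $\beta=\omega(\partial_uf(1,1),\cdot)$ is a regular section of the pull-back of $\Omega^1_{Y_{sm}}$. It has weight one and kills the Euler field. It separates the sheets, since $f(u,v)$ is recovered from $m$ by the flows of the Euler field and of the vector field $\partial_uf(1,1)$. By Lemma~\ref{lem.split}, $\widetilde Y\to Y$ is quasi-\'etale. By \eqref{eq.add}, so is the map from $\widetilde Y$ to the normalization of $A_1\times A_2$. The universal covers therefore agree.
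\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.class}(2)]
Write $A=A_1=A_2$ and $Z=\p A$. Then $\dim Z=n+e$, so $e\ge2$. By the smooth classification \cite{OAI,HLW}, $A\setminus0$ is the minimal orbit $O_{\min}$ of a simple Lie algebra $\g$. Let $G$ be the corresponding simply connected group, and put $\phi=z_1+z_2\in\g$.

\emph{Step 1: $|\phi|\le C|m|$ on $I$.} By homogeneity and Lemma~\ref{lem.finite}, it is enough to prove this near a line $(u-v)z$ with $z\ne0$. We may assume $\epsilon=|m|>0$. The line $f'(u,v)=f(u+v/\epsilon,v/\epsilon)$ has bounded ends, so it is bounded. Thus the points $z_2=f'(-1,\epsilon)$ and $-z_1=f'(-1,0)$ are at distance $O(\epsilon)$ in $Y$. They lie near $-z$ on the submanifold $O_{\min}\subset Y$, so their distance in $\g$ is $O(\epsilon)$ as well.

Let $\nu\colon\widetilde Y\to Y$ be the normalization of $Y$ in the algebraic closure of $\C(Y)$ in $\C(I)$. The estimate shows that $\phi$ is constant on the components of the fibres of $m$, and that it descends to a morphism $\mu\colon\widetilde Y\to\g$.

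\emph{Step 2: the pairs of ends.} Let $\mathcal W\subset A\times A$ be the image of $I$. It has codimension $e$, and by \eqref{eq.add} the symplectic form has generic rank $2N=\dim\mathcal W-e$ on it. So $\mathcal W$ is coisotropic, and its null leaves come from the fibres of $m$. The moment map $\phi$ of the diagonal action is constant on these leaves. Hence $\mathcal W$ is $G$-stable.

By the Bruhat decomposition, $\mathcal W$ is the closure of $G\cdot(\C e_\alpha\times\C e_\beta)$ for two long roots. Its codimension $e$ is the number of roots that are positive on both $\alpha^\vee$ and $\beta^\vee$. If $\langle\alpha,\beta^\vee\rangle<0$, this number is at most one. If $\langle\alpha,\beta^\vee\rangle>0$, the span of $e_\alpha$ and $e_\beta$ lies in $\overline O_{\min}$. Lemma~\ref{lem.forms} for $\overline O_{\min}$ then bounds the rank of the form by $\dim A<2N$. So $\alpha$ and $\beta$ are orthogonal.

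We recall the standard description of $O=O_{\alpha\beta}$. The element $\alpha^\vee+\beta^\vee$ grades $\g$ in degrees $-2,\dots,2$ and defines the Jacobson--Morozov parabolic $P$ of $e_\alpha+e_\beta$. The space $\vv=\g_2$ is a simple Jordan algebra of rank two and dimension $e+2$. So it has a nondegenerate quadratic form $q$ whose zero cone is $Q=\vv\cap\overline O_{\min}$. Moreover, $O=G\times^P(\vv\setminus Q)$ and $\mathcal W=G\cdot(Q\times Q)$.

In particular, each point $\phi\in O$ lies in a unique translate of $\vv$, which we again call $\vv$. The fibre of $\mathcal W$ over it is the irreducible affine quadric
\[
Q_\phi=\{z\in Q:\phi-z\in Q\},
\]
of dimension $e$. Thus $\mu\colon\widetilde Y\to\overline O$ is dominant and generically finite. By \eqref{eq.add} and the equivariance of the moment map, it pulls the Kostant--Kirillov form back to $\nu^*\omega$.

\emph{Step 3: $\nu$ is quasi-\'etale.} Near a general point of $\widetilde Y$, the \'etale maps $\nu$ and $\mu$ identify open subsets of $Y$ and $O$. Under this identification, the lines $f$ in the corresponding fibre of $I$ become the maps $(u,v)\mapsto uz_1+vz_2$ with $z_1\in Q_\phi$. Let $\iota\colon\vv\to T_mY$ be the restriction of $d\nu\circ d\mu^{-1}$. Then $\iota(z_1)=\partial_uf(1,1)$, so $\theta\circ\iota=0$.

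Let $m$ range over a bounded set. The line $(u,v)\mapsto f(v+u/|z_1|,v)$ has bounded ends. So $|dF(\iota z_1)|\le C|z_1|$ for each $F\in R$. By homogeneity, this estimate holds on all of $Q$. The cone $Q$ spans $\vv$, and a maximal compact subgroup of $G$ permutes the translates of $(\vv,Q)$ transitively. Hence the linear forms $dF\circ\iota$ are uniformly bounded.

The tensor $\tau=q(\phi)\,q^{-1}\in S^2\vv$ does not depend on the scale of $q$, and it is bounded by Step~1. So $\omega$ turns $\iota(\tau)$ into a regular section of $\nu^*S^2\Omega^1_{Y_{sm}}$. This section has weight two and kills the Euler field.

It remains to see that it separates the sheets. The tensor field $\iota(\tau)$ determines the foliation by the spaces $\vv$, and the holomorphic metric $q/q(\phi)$ on its leaves. It therefore determines $\iota(Q_\phi)$: these are the null vectors whose difference from the Euler field is null. The curves $u\mapsto f(u,1)$ trace the null geodesics with these initial vectors, since the metric is conformal to the flat metric $q$. A line $f$ is determined by the image of this curve and its velocity at $u=1$. So two sheets with the same tensor field carry the same lines, and they coincide. Lemma~\ref{lem.split} now applies.

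\emph{Step 4: conclusion.} By Step~3, $\widetilde Y$ is a conical symplectic variety. The map $\mu$ is Poisson and has degree one. So $G$ acts on $\widetilde Y$ with an open orbit $\widetilde O$, which is a finite cover of $O$. We have $\C[\overline O]\subset\C[\widetilde Y]\subset\C[\widetilde O]$, and the last ring is finite over the first. By normality $\C[\widetilde Y]=\C[\widetilde O]$, and hence $Y^u\simeq Y_{\alpha\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.class}]
The proper strata are the connected components of $X_{sing}$. They are adjoint varieties by \cite{OAI,HLW}; in dimension one this means $(\p^1,\OO(2))$. Take $Z_1,Z_2$ as in Theorem~\ref{thm.join}. If they differ, they are disjoint and Theorem~\ref{thm.class}(1) gives case (1). Otherwise $\dim Z_1=n+e$. For $e\ge2$, Theorem~\ref{thm.class}(2) gives case (1). For $e\le1$ we are in case (2).
\end{proof}

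\begin{rmk}\label{rmk.open}
Two things are missing for a classification of all Fano contact varieties by induction on the strata. First, Step~1 of the proof of Theorem~\ref{thm.class}(2) needs sections of $L$ on $Z_1\cup Z_2$, whereas induction would give them only on its normalization. Second, Step~3 needs a bounded tensor to which Lemma~\ref{lem.split} applies. We have not found one in general, nor in case (2) of Corollary~\ref{cor.class}. Theorem~\ref{thm.join} is independent of both difficulties.
\end{rmk}

\begin{thebibliography}{Keb13}
\bibitem[Bra]{Bra} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021), 845--896.
\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem[Fu]{Fu} B.~Fu, \emph{The classification of Fano contact manifolds revisited}, arXiv:2611.01423.
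\bibitem[HLW]{HLW} Z.~Hu, K.~Liu, X.~Wan, \emph{Transverse rational curves and the homogeneity of contact Fano manifolds}, arXiv:2610.38736; see also arXiv:2610.10410.
\bibitem[Kal]{Kal} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006), 135--156.
\bibitem[Keb01]{Keb01} S.~Kebekus, \emph{Lines on contact manifolds}, J. Reine Angew. Math. 539 (2001), 167--177.
\bibitem[Keb13]{Keb13} S.~Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. 245 (2013), 78--112.
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[Kwo]{Kwo} M.~Kwon, \emph{Legendrian families of lines on nilpotent orbit closures}, arXiv:2609.05003.
\bibitem[Nam]{Nam} Y.~Namikawa, \emph{A characterization of nilpotent orbit closures among symplectic singularities}, arXiv:1603.06105.
\bibitem[NO]{NO} Y.~Namikawa, Y.~Odaka, \emph{Canonical torus action on symplectic singularities}, arXiv:2503.15791.
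\bibitem[OAI]{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem[Oda]{Oda} Y.~Odaka, \emph{Symplectic singularity as hyperK\"ahler cone}, arXiv:2610.35510, version of October 2026.
\bibitem[\'Smi]{Smi} R.~\'Smiech, \emph{Singular contact varieties}, arXiv:2212.07930.
\bibitem[XZ]{XZ} C.~Xu, Z.~Zhuang, with an appendix by H.~Guenancia, \emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, arXiv:2606.02401.
\end{thebibliography}
\end{document}
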